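\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}
\usepackage[margin=3.2cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\bz}{{\bar z}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Span}{span}

\begin{document}
\title{Harmonic tori, semistable bundles and unitons}
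\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a primitive harmonic map from a genus one Riemann surface into a $k$-symmetric space $G/K$ is of finite type if and only if the pull-back of the complexified tangent bundle is semistable. The group $G$ may be any real semisimple Lie group, and no further condition is placed on the automorphism or on the map. We use this criterion to find all tori of finite type in the spaces $G/T$ defined by Coxeter automorphisms and in spheres of arbitrary signature. We also prove that every harmonic torus in $U(n)$ is obtained from one of finite type by adding at most $n-1$ unitons, and that this bound is sharp.
\end{abstract}
\maketitle

\section{Introduction}

A harmonic map from a surface into a Lie group or symmetric space is of \emph{finite type} if it arises from a Lax pair of commuting flows on a finite dimensional space of Laurent polynomials. Since the work of Hitchin \cite{Hitchin} and of Pinkall and Sterling \cite{PS}, a basic problem has been to decide which harmonic tori have this property. For compact targets the general results are those of Burstall, Ferus, Pedit and Pinkall \cite{BFPP} and, for primitive maps into $k$-symmetric spaces, of Burstall \cite{Burstall}: a torus is of finite type if its $(1,0)$-derivative lies in a semisimple orbit. For non-compact simple $G$, Carberry and Turner \cite[Theorem 5.2]{CT}, extending \cite{BPW}, proved that a torus in $G/T$ is of finite type if it has a Toda frame. There $T$ is a Cartan subgroup and the $k$-symmetric structure comes from a Coxeter automorphism. These are all sufficient conditions, and all of them force the derivative to be semisimple. On the other hand, Pacheco \cite{Pacheco} found harmonic tori in quaternionic projective spaces which are neither of finite type nor of finite uniton number. Two questions therefore remain:
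\begin{enumerate}
\item \emph{Exactly which harmonic or primitive tori are of finite type?}
\item \emph{How are the other tori obtained?}
\end{enumerate}

Theorem~\ref{thm:main} answers the first question for every real semisimple group $G$ and every $k$-symmetric space $G/K$. A primitive harmonic torus $\psi$ is of finite type if and only if the holomorphic bundle $\psi^*T^\C(G/K)$ is semistable. As far as we know this is new even when $G$ is compact. It contains the sufficient conditions above, and it removes compactness from Burstall's theorem (Corollary~\ref{cor:semisimple}). In the setting of \cite{CT} it also gives a converse: the non-constant primitive tori of finite type in $G/T$ are precisely the cyclic ones (Theorem~\ref{thm:coxeter}).

For the unitary group the second question is answered by Theorem~\ref{thm:uniton}. Every harmonic torus in $U(n)$ is obtained from one of finite type by adding at most $n-1$ unitons, and $n-1$ cannot be lowered. This is the genus one counterpart of Uhlenbeck's theorem on harmonic spheres \cite{Uhlenbeck}, with maps of finite type in place of constant maps. The earlier descriptions of all harmonic tori known to us concern particular targets, such as spheres, complex projective spaces and Grassmannians of low dimension \cite{Hitchin, Burstall, Udagawa}. Unitons which preserve finite type were studied in \cite{CP}. Theorem~\ref{thm:compact} gives a reduction to finite type inside any compact semisimple group, after passing to a finite cover of the torus. We do not know whether the cover is needed, and we do not answer the second question for non-compact groups.

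The criterion can be checked in practice even when the derivative is nilpotent, as it is for minimal surfaces in spheres. We illustrate this in Theorem~\ref{thm:sphere}: a non-constant harmonic torus in a sphere of any dimension and signature is of finite type if and only if it is not isotropic. For round spheres this is contained in \cite{Burstall, OU, Pacheco}. For de Sitter spaces $S^{2n}_1$, Carberry and Turner \cite{CT2} constructed finite type lifts of those superconformal tori whose harmonic sequence is everywhere defined, and raised the case of lower isotropy order. We treat the map itself rather than a lift, and need no assumption on the harmonic sequence.

The proofs in \cite{BFPP, Burstall, CT} construct a formal Killing field by inverting the adjoint action of the derivative on its image, which is why they need semisimplicity. We invert a $\bar\partial$-operator on the torus instead. Section~\ref{sec:maps} fixes notation and section~\ref{sec:killing} carries out this construction. The criterion is proved in section~\ref{sec:criterion} and applied in section~\ref{sec:examples}. Section~\ref{sec:unitons} deals with the tori which are not of finite type.

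\section{Finite type maps and loops of flat connections}\label{sec:maps}

Throughout, $\Sigma=\C/\Lambda$ is a torus with coordinate $z=x+iy$. For a connection $D$ we write $D'$ and $D''$ for the covariant derivatives along $\partial_z$ and $\partial_\bz$.

Let $G$ be a connected real semisimple Lie group with Killing form $\langle\cdot,\cdot\rangle$. Let $\tau$ be an automorphism of order $k\geq2$ and let $(G^\tau)_0\subset K\subset G^\tau$, so that $G/K$ is a $k$-symmetric space. Denote by $\g_j\subset\g^\C$ the $e^{2\pi ij/k}$-eigenspace of $\tau$. Then $\g=\fk\oplus\p$, where $\fk^\C=\g_0$ and $\p^\C$ is the sum of the other eigenspaces.

Let $\psi:\Sigma\to G/K$ be smooth, let $F$ be a local lift to $G$, and write $F^{-1}dF=\varphi_\fk+\varphi_\p$. Each $K$-invariant subspace $\mathfrak v\subset\g^\C$ defines a subbundle $[\mathfrak v]=\Ad_F\mathfrak v$ of $[\g^\C]=\Sigma\times\g^\C$. We put
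\begin{equation}\label{eq:D}
A\,dz+B\,d\bz=\Ad_F\varphi_\p,\qquad D=d-\ad(A\,dz+B\,d\bz).
\end{equation}
These objects do not depend on $F$, and $B=\bar A$. In the frame $F$ the connection $D$ is $d+\ad\varphi_\fk$. It therefore preserves each $[\mathfrak v]$, and we give $[\mathfrak v]$ the holomorphic structure $D''$. On
\[
[\p^\C]\cong\psi^*T^\C(G/K)
\]
it is the pull-back of the canonical connection, which for $k=2$ is the Levi-Civita connection.

The map $\psi$ is \emph{primitive harmonic} if $A$ is a section of $[\g_1]$ and the connections
\begin{equation}\label{eq:loop}
\nabla_\lambda=D+\ad(\lambda A\,dz+\lambda^{-1}B\,d\bz),\qquad\lambda\in\C^*,
\end{equation}
are flat. For $k>2$ the first condition implies the second. For $k=2$ the first is empty and the second says that $\psi$ is harmonic \cite{BP}.

We include maps $\psi:\Sigma\to G$ as the case $k=1$. Here we set $\g_j=\p^\C=\g^\C$ for all $j$, define $A$ and $B$ by
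\begin{equation}\label{eq:group}
\psi^{-1}d\psi=-2(A\,dz+B\,d\bz),
\end{equation}
and define $D$ and $\nabla_\lambda$ as before. Then $D$ is the pull-back of the Levi-Civita connection in the left trivialisation, and $\psi$ is harmonic precisely when all the $\nabla_\lambda$ are flat \cite{Uhlenbeck}. The same definitions apply to $G=U(n)$.

\begin{definition}\label{def:finite}
A primitive harmonic map $\psi$ of $\Sigma$ is of \emph{finite type} if there are a positive integer $d\equiv1\bmod k$ and a Laurent polynomial $\xi=\sum_{|j|\leq d}\lambda^j\xi_j$, with each $\xi_j$ a smooth section of $[\g_j]$ over $\Sigma$, such that
\[
\nabla_\lambda\xi=0,\qquad\xi_{-j}=\bar\xi_j,\qquad\xi_d=A.
\]
\end{definition}

Such a $\xi$ satisfies
\[
d\xi=\bigl[\xi,\ (\lambda-1)\xi_d\,dz+(\lambda^{-1}-1)\xi_{-d}\,d\bz\bigr].
\]
Up to normalisation, this is the pair of commuting ordinary differential equations of \cite{BFPP}. The definition in \cite{BP, CT} is expressed in a suitably normalised frame, and we compare the two in Remark~\ref{rem:frame}.

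As in \cite{CT}, our Killing fields are defined on $\Sigma$. When $G$ is compact it makes no difference if $\xi$ is only assumed to exist on $\C$. Indeed, for fixed $d$ the solutions on $\C$ form a finite dimensional affine space on which $\Lambda$ acts. The action preserves the norm of $\xi(z)$ in $L^2(S^1,\g)$, which is independent of $z$, so the solution of least norm is periodic.

\section{Semistable bundles and Killing fields}\label{sec:killing}

In this section $E\to\Sigma$ is any complex vector bundle of rank $n$, with a connection $D$ and endomorphisms $A,B$ such that $D+\lambda A\,dz+\lambda^{-1}B\,d\bz$ is flat for all $\lambda$. No reality condition is imposed. Thus $\deg E=0$ and
\begin{equation}\label{eq:flat}
D''A=0,\qquad D'B=0,\qquad[D',D'']=-[A,B].
\end{equation}
We use the variable $t=\lambda^{-1}$ and the commuting operators
\[
P=tD'+A,\qquad Q=D''+tB.
\]
A \emph{formal Killing field} is a formal series $Y=\sum_{j\geq0}t^jY_j$ of smooth endomorphisms of $E$ which commutes with $P$ and $Q$. Setting $Y_{-1}=0$, this means that
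\begin{equation}\label{eq:recursion}
D'Y_j+[A,Y_{j+1}]=0,\qquad D''Y_{j+1}+[B,Y_j]=0\qquad(j\geq-1).
\end{equation}

A holomorphic bundle of degree zero is \emph{semistable} if it has no holomorphic subbundle of positive degree. A \emph{holomorphic connection} on $(E,D'')$ is a flat connection with $(0,1)$-part $D''$. Equivalently, it is an operator $D'-\eta$, with $\eta$ an endomorphism, which commutes with $D''$. The following fact is classical.

\begin{lemma}\label{lem:weil}
A holomorphic vector bundle on $\Sigma$ has a holomorphic connection if and only if it is semistable of degree zero.
\end{lemma}

\begin{proof}
The holonomy of a flat connection on $\Sigma$ is abelian and can be put in triangular form. A bundle with a holomorphic connection is therefore an iterated extension of line bundles of degree zero, and so is semistable. Conversely, every direct summand of a semistable bundle of degree zero has degree zero. By Weil's theorem \cite[Theorem 10]{Atiyah}, a bundle on a compact Riemann surface whose indecomposable summands all have degree zero has a holomorphic connection.
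\end{proof}

The characters of $\Sigma$ are the functions $\chi_\gamma=\exp(\gamma\bz-\bar\gamma z)$, where $\gamma$ runs over a lattice $\Gamma\subset\C$. Fourier series give the following.

\begin{lemma}\label{lem:fourier}
Let $S_0$ be a constant matrix with no eigenvalue in $\Gamma\setminus\{0\}$. Then $\partial_\bz+S_0$ is bijective on smooth vector-valued functions of mean zero. If $S=S_0+tS_1+\cdots$ is independent of $z$, then every formal Laurent series $v$ of smooth functions on $\Sigma$ with $(\partial_\bz+S)v=0$ is independent of $z$.
\end{lemma}

\begin{proof}
On the coefficient of $\chi_\gamma$ the operator $\partial_\bz+S_0$ acts as $\gamma+S_0$, and for $\gamma\neq0$ these matrices have uniformly bounded inverses. For the second claim, subtract from $v$ its mean. The result solves the same equation, so it cannot have a lowest non-zero coefficient.
\end{proof}

\begin{proposition}\label{prop:normal}
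The following are equivalent:
\begin{enumerate}[(a)]
\item $(E,D'')$ is semistable;
\item there are a formal power series $h=\sum_{j\geq0}t^jh_j$ of smooth bundle maps $\Sigma\times\C^n\to E$, with $h_0$ invertible, and commuting matrices $M,C\in\mathfrak{gl}_n(\C[[t]])$, independent of $z$, such that
\begin{equation}\label{eq:normal}
h^{-1}Ph=t\partial_z+M,\qquad h^{-1}Qh=\partial_\bz+C;
\end{equation}
\item there is a formal Killing field $Y$ with $Y_0=A$.
\end{enumerate}
\end{proposition}

\begin{proof}
Assume (a) and choose a holomorphic connection. Its holonomies along two generators of $\Lambda$ commute, and so have commuting logarithms. It is therefore isomorphic to a connection with constant coefficients. This gives a smooth trivialisation of $E$ in which $D''=\partial_\bz+C_0$ with $C_0$ constant. Multiplying the trivialisation by $\chi_\gamma$ on one generalised eigenspace of $C_0$ adds $\gamma$ to that eigenvalue. We may thus arrange that eigenvalues which are congruent modulo $\Gamma$ are equal. Lemma~\ref{lem:fourier} then applies to $S_0=\ad C_0$.

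Suppose that for some $j\geq1$ we have brought $Q$ to the form
\[
\partial_\bz+C_0+\cdots+t^{j-1}C_{j-1}+t^jR+O(t^{j+1})
\]
with $C_0,\ldots,C_{j-1}$ constant. Conjugation by $1+t^jX$ leaves the lower terms alone and replaces $R$ by $R+X_\bz+[C_0,X]$. By Lemma~\ref{lem:fourier} we can choose $X$ to make this constant. The product of these gauge transformations converges formally, and we obtain $h$ with $h^{-1}Qh=\partial_\bz+C$. Now $h^{-1}Ph=t\partial_z+M$ for some power series $M$ of matrix-valued functions, and $[P,Q]=0$ reads
\[
M_\bz+[C,M]=0.
\]
By Lemma~\ref{lem:fourier} again, $M$ is independent of $z$, and hence commutes with $C$. This proves (b).

Given (b), the series $Y=hMh^{-1}$ commutes with $P$ and $Q$ and has $Y_0=A$.

Given (c), equation \eqref{eq:recursion} yields $D''Y_1=[A,B]$. By \eqref{eq:flat} we then have $[D'-Y_1,D'']=0$, and (a) follows from Lemma~\ref{lem:weil}.
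\end{proof}

To pass from formal to polynomial Killing fields we use the ellipticity argument of \cite{PS, BFPP}; see also \cite[Lemma 5.1]{CT}.

\begin{lemma}\label{lem:polynomial}
Let $Y$ be a formal Killing field and $k\geq1$. There are an integer $m\geq1$ and a polynomial $q$ with $q(0)=1$ such that the terms of $q(t^k)Y$ of degree less than $mk$ form a formal Killing field.
\end{lemma}

\begin{proof}
From \eqref{eq:flat} and \eqref{eq:recursion} we obtain
\[
D''D'Y_j=-[A,D''Y_{j+1}]=[A,[B,Y_j]].
\]
Hence all the $Y_j$ lie in the kernel of one elliptic operator on $\Sigma$, which is finite dimensional. For some $m\geq1$ there is therefore a relation $Y_{mk}=\sum_{l=1}^{m-1}a_lY_{(m-l)k}$ with $a_l\in\C$. Put $q(x)=1-\sum_la_lx^l$. Then $q(t^k)Y$ is a formal Killing field whose coefficient of $t^{mk}$ vanishes. Each equation in \eqref{eq:recursion} involves only two consecutive coefficients, so the equations continue to hold when all later coefficients are replaced by zero.
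\end{proof}

\section{Finite type criterion}\label{sec:criterion}

\begin{theorem}\label{thm:main}
Let $G$ be a connected real semisimple Lie group. Let $\psi:\Sigma\to\mathcal N$ be either a primitive harmonic map into a $k$-symmetric space $\mathcal N=G/K$ or a harmonic map into $\mathcal N=G$. The following are equivalent:
\begin{enumerate}
\item $\psi$ is of finite type;
\item $\int_\Sigma\langle[A,B],v\rangle\,dx\,dy=0$ for every holomorphic section $v$ of $[\g^\C]$;
\item $[\g^\C]$ is semistable;
\item $\psi^*T^\C\mathcal N$ is semistable.
\end{enumerate}
\end{theorem}

\begin{proof}
If $\xi$ is as in Definition~\ref{def:finite}, the coefficient of $\lambda^{d-1}$ in $\nabla''_\lambda\xi=0$ gives
\begin{equation}\label{eq:first}
D''\xi_{d-1}=[A,B].
\end{equation}
The Killing form is $D$-parallel, so (1) implies (2) by Stokes' theorem. If (2) holds, Serre duality gives a smooth section $\eta$ of $[\g^\C]$ with $D''\eta=[A,B]$. Then $D'-\ad\eta$ is a holomorphic connection, and (3) follows from Lemma~\ref{lem:weil}.

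Assume (3). We apply Proposition~\ref{prop:normal} to $E=[\g^\C]$ with the endomorphisms $\ad A$ and $\ad B$. It gives a formal Killing field with values in $\End\g^\C$ and constant term $\ad A$. Following \cite{BFPP, CT}, we project this into the twisted loop algebra. The projection $\End\g^\C\to\ad\g^\C$ which is orthogonal for the trace form is $\g^\C$-equivariant, so it commutes with $\nabla_\lambda$. We thus obtain $\g^\C$-valued $Y_j$ satisfying \eqref{eq:recursion}, with $Y_0=A$. Next replace each $Y_j$ by its component in $[\g_{1-j}]$. This preserves both \eqref{eq:recursion} and $Y_0$, because $D$ respects the grading while $A$ and $B$ have degrees $1$ and $-1$.

Multiplication by a polynomial in $t^k$ respects the conditions $Y_j\in[\g_{1-j}]$. By Lemma~\ref{lem:polynomial} we may therefore assume that $Y$ is a polynomial in $t$. Choose $d\equiv1\bmod k$ greater than its degree and set
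\[
\xi=\sum_j\lambda^{d-j}Y_j+\sum_j\lambda^{j-d}\,\overline{Y_j}.
\]
The connections $\nabla_\lambda$ are real for $|\lambda|=1$, so both sums are parallel. Hence $\xi$ satisfies Definition~\ref{def:finite}, and (1) holds.

It remains to compare (3) and (4), which coincide when $k=1$. The bundle $[\p^\C]$ has degree zero, since it is the complexification of a real bundle, and it is a holomorphic direct summand of $[\g^\C]$. So (3) implies (4). Conversely, $\g'=\p+[\p,\p]$ is an ideal of $\g$. The degree zero bundle $\Sigma\times(\g')^\C$ is a holomorphic quotient of $[\p^\C]\oplus([\p^\C]\otimes[\p^\C])$. Under (4) the latter has a holomorphic connection and so is semistable of degree zero. Hence $\Sigma\times(\g')^\C$ is semistable. The complementary ideal commutes with $A$ and $B$, so on it $D=d$. This proves (3).
\end{proof}

\begin{remark}\label{rem:unitary}
For a harmonic map into $U(n)$ we take $E=\Sigma\times\C^n$ and $D=d-A\,dz-B\,d\bz$. Since $\End\C^n=\mathfrak u(n)^\C$, no projection is needed. The same proof shows that the map is of finite type if and only if the conditions of Proposition~\ref{prop:normal} hold for $E$.
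\end{remark}

\begin{corollary}\label{cor:semisimple}
If $A$ is semisimple on a non-empty open subset of $\Sigma$, then $\psi$ is of finite type.
\end{corollary}

\begin{proof}
The characteristic polynomial of $\ad A$ has holomorphic, hence constant, coefficients. Let $\mu$ run over its distinct roots. The holomorphic endomorphism $\prod_\mu(\ad A-\mu)$ vanishes on an open set and hence everywhere. The eigenprojections $e_\mu$ are thus fixed polynomials in $\ad A$, and commute with $D''$. By \eqref{eq:flat},
\[
\Bigl[\sum_\mu e_\mu D'e_\mu,\ D''\Bigr]=-\sum_\mu e_\mu[\ad A,\ad B]e_\mu=0,
\]
so $[\g^\C]$ has a holomorphic connection.
\end{proof}

\begin{remark}\label{rem:frame}
In \cite{BP, CT} one fixes a splitting $\fk^\C=\fk\oplus\mathfrak b$ of Iwasawa type into real subalgebras, with $\mathfrak b=i\fk$ when $\fk$ is abelian. One then asks in addition for a frame $F$ in which $\varphi_\fk$ is the $\fk$-component of $\Ad_F^{-1}\xi_{d-1}\,dz$. In other words,
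\[
\beta=\varphi_\fk-\Ad_F^{-1}\xi_{d-1}\,dz
\]
should take values in $\mathfrak b$. This is a choice of gauge. By \eqref{eq:first} the form $\beta$ is flat, so $\beta=g^{-1}dg$ for a map $g$ from $\C$ to the simply connected group of $\fk^\C$, with $g(z_0)=1$ at any chosen point $z_0$. Factor $g=b\kappa^{-1}$, with $b$ and $\kappa$ in the groups of $\mathfrak b$ and $\fk$. Then the frame $F\kappa$ has the required property. The factorisation always exists near $z_0$, and it exists on all of $\C$ when $\fk$ is compact or abelian.

A Toda frame needs no adjustment. Such a frame satisfies $F^{-1}F_z=\Omega_z+\Ad_{\exp\Omega}W$, where $\fk=\ft$ is a Cartan subalgebra, $\Omega$ takes values in $i\ft$, and $W$ is cyclic. In this frame the equation $D'A+[A,\xi_{d-1}]=0$ becomes
\[
[2\Omega_z-\Ad_F^{-1}\xi_{d-1},\ \Ad_{\exp\Omega}W]=0,
\]
which forces $\Omega_z=\frac12\Ad_F^{-1}\xi_{d-1}$. So \cite[Theorem 5.2]{CT}, in its original form, follows from Theorem~\ref{thm:coxeter} below.
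\end{remark}

\section{Coxeter automorphisms and pseudo-Riemannian spheres}\label{sec:examples}

We shall twice use the fact that a holomorphic or antiholomorphic subbundle of a product bundle $\Sigma\times\C^n$ is constant if its degree is zero. This holds because the degree is a non-zero multiple of the area of the corresponding curve in the Grassmannian.

Consider first the setting of \cite{CT}. Here $\g^\C$ is simple, $K=T$ is a Cartan subgroup, and $\tau$ is a Coxeter automorphism preserving $G$. Let $\alpha_1,\ldots,\alpha_N$ be the simple roots and $\alpha_0$ the lowest root, so that $\sum_{j=0}^Nm_j\alpha_j=0$ for positive integers $m_j$. Writing $\mathcal G^\alpha$ for the root spaces, we have
\[
\g_0=\ft^\C,\qquad\g_1=\bigoplus_{j=0}^N\mathcal G^{\alpha_j}.
\]
Conjugation maps $\mathcal G^{\alpha_j}$ to $\mathcal G^{-\alpha_{j^*}}$ for an involution $j\mapsto j^*$ of $\{0,\ldots,N\}$. A primitive harmonic map has $A=\sum_jc_j$, where $c_j$ is a holomorphic section of the line bundle $[\mathcal G^{\alpha_j}]$. It is \emph{cyclic} if no $c_j$ vanishes identically. In particular, maps with a Toda frame are cyclic.

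\begin{theorem}\label{thm:coxeter}
For a non-constant primitive harmonic map $\psi:\Sigma\to G/T$ the following are equivalent:
\begin{enumerate}
\item $\psi$ is of finite type;
\item $[\mathcal G^\alpha]$ has degree zero for every root $\alpha$;
\item $\psi$ is cyclic.
\end{enumerate}
\end{theorem}

\begin{proof}
The bundle $[\g^\C]$ is the holomorphic direct sum of the trivial bundle $[\ft^\C]$ and the line bundles $[\mathcal G^\alpha]$. So (1) and (2) are equivalent by Theorem~\ref{thm:main}. The degree of $[\mathcal G^\alpha]$ is additive in $\alpha$. If $\psi$ is cyclic, the degrees $d_j$ of the $[\mathcal G^{\alpha_j}]$ are non-negative and satisfy $\sum m_jd_j=0$, so they vanish, as noted in \cite{McIntosh}. Thus (3) implies (2).

Now assume (2), and suppose that $S=\{j:c_j\not\equiv0\}$ is a proper subset of $\{0,\ldots,N\}$. Choose $l$ with $l^*\notin S$, and define $H\in\ft^\C$ by $\alpha_j(H)=-1$ for all $j\neq l$. Then $\alpha_l(H)>0$. Consider the parabolic subalgebra
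\[
\mathfrak q=\ft^\C\oplus\bigoplus_{\alpha(H)\geq0}\mathcal G^\alpha.
\]
By the choice of $l$, the section $B=\sum_{j\in S}\bar c_j$ lies in $[\mathfrak q]$. Hence $[\mathfrak q]$ is preserved by $\partial_\bz=D''+\ad B$. It has degree zero, so it is a constant subbundle of $\Sigma\times\g^\C$. It is then preserved by $\partial_z=D'+\ad A$, and therefore by $\ad A$. Since $\mathfrak q$ is its own normaliser, $A$ lies in $[\mathfrak q]$, which means that $S\subset\{l\}$.

As $\psi$ is not constant, $S=\{l\}$ and $l^*\neq l$. So $[A,B]$ lies in $[\g_0]$ and has the non-zero weight $\alpha_l-\alpha_{l^*}$, whence $[A,B]=0$. The map $\hat H=\Ad_FH:\Sigma\to\g^\C$ is well defined and $D$-parallel. Therefore
\[
\hat H_z=[A,\hat H]=-\alpha_l(H)A,\qquad\hat H_{z\bz}=-\alpha_l(H)[B,A]=0.
\]
Thus $\hat H$ is constant and $A=0$, a contradiction.
\end{proof}

Next let $\langle\cdot,\cdot\rangle$ be a non-degenerate symmetric form of signature $(n+1-q,q)$ on $\R^{n+1}$, where $n\geq2$ and $0\leq q\leq n$, and extend it complex bilinearly. Each component of $S^n_q=\{v:\langle v,v\rangle=1\}$ is a symmetric space of $SO_0(n+1-q,q)$. A map $f:\Sigma\to S^n_q$ is harmonic when $f_{z\bz}$ is a multiple of $f$. It is \emph{isotropic} if $\langle\partial_z^jf,\partial_z^jf\rangle\equiv0$ for all $j\geq1$.

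\begin{theorem}\label{thm:sphere}
A non-constant harmonic map $f:\Sigma\to S^n_q$ is of finite type if and only if it is not isotropic.
\end{theorem}

\begin{proof}
On $\mathcal T=f^*T^\C S^n_q=f^\perp$ we have
\begin{equation}\label{eq:curvature}
D'v=v_z+\langle v,f_z\rangle f,\qquad[D',D'']v=\langle v,f_\bz\rangle f_z-\langle v,f_z\rangle f_\bz.
\end{equation}
Put $u_1=f_z$ and $u_{j+1}=D'u_j$. Let $r\leq\infty$ be the least index with $\langle u_r,u_r\rangle\not\equiv0$. Differentiation and induction on $i+j$ show that $\langle u_i,u_j\rangle=0$ for $i+j<2r$. In particular $u_j=\partial_z^jf$ for $j<2r$, so $f$ is isotropic exactly when $r=\infty$. Harmonicity gives $D''u_1=0$, and we have $D''u_{j+1}=D'D''u_j-[D',D'']u_j$. By \eqref{eq:curvature} and induction,
\begin{equation}\label{eq:flag}
D''u_j\in\Span_{C^\infty}\{u_1,\ldots,u_{j-1}\}\qquad(j<2r).
\end{equation}

Suppose $r<\infty$. By \eqref{eq:flag} the function $c=\langle u_r,u_r\rangle$ is holomorphic, so it is a non-zero constant. Differentiating the relations with $i+j=2r-1$ gives $\langle u_i,u_{2r-i}\rangle=\pm c$. The Gram matrix of $u_1,\ldots,u_{2r-1}$ is therefore invertible at every point, and these sections frame a non-degenerate subbundle $U$. By \eqref{eq:flag}, $U$ is holomorphic and is an iterated extension of trivial line bundles. So $U$ is semistable of degree zero. The splitting $\mathcal T=U\oplus U^\perp$ is holomorphic. If $e$ is the projection onto $U^\perp$, then $f_z\in U$ and \eqref{eq:curvature} give
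\[
[eD'e,D'']=e[D',D'']e=0.
\]
Thus $U^\perp$ has a holomorphic connection. Hence $\mathcal T$ is semistable and $f$ is of finite type.

Suppose instead that $r=\infty$ and $\mathcal T$ is semistable. Let $m$ be maximal with $u_1\wedge\cdots\wedge u_m\not\equiv0$. This section of $\bigwedge^m\mathcal T$ is holomorphic by \eqref{eq:flag}. So the span of $u_1,\ldots,u_m$ extends to a holomorphic subbundle $U\subset\mathcal T$ with $\deg U\geq0$, and semistability gives $\deg U=0$. As a subbundle of $\Sigma\times\C^{n+1}$, $U$ is preserved by $\partial_z$, so it is constant. Then $f_{z\bz}\in U\subset f^\perp$. Since $f_{z\bz}$ is also a multiple of $f$, it vanishes, and $f$ is constant.
\end{proof}

For example, the conformal Gauss map of an immersed Willmore torus in $S^3$ is a weakly conformal harmonic map $f$ into $S^4_1$, and $\langle f_{zz},f_{zz}\rangle dz^4$ is Bryant's quartic differential \cite{Bryant}. In the proof above, a finite $r$ satisfies $2r-1\leq4$. So $f$ is of finite type exactly when this differential is non-zero, whether or not the torus has umbilic points. Finiteness of the spectral genus of Willmore tori was proved by other methods by Schmidt and by Bohle; see \cite{Bohle}.

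\section{Unitons and reduction to finite type}\label{sec:unitons}

Let $\psi:\Sigma\to U(n)$ be harmonic, with $E=\Sigma\times\C^n$ as in Remark~\ref{rem:unitary}, so that $B=-A^*$. A \emph{uniton} for $\psi$ is a subbundle $U\subset E$ preserved by $D''$ and $A$. We allow $U=0$ and $U=E$. Let $p$ be the orthogonal projection onto $U$ and put $g=p+tp^\perp$. Uhlenbeck \cite{Uhlenbeck} showed that $\tilde\psi=\psi(p-p^\perp)$ is harmonic, with loop of connections $g^{-1}\nabla_\lambda g$. One says that $\tilde\psi$ is obtained by \emph{adding the uniton} $U$. Expanding in $t$ gives
\begin{equation}\label{eq:tilde}
\tilde A=pAp+p^\perp Ap^\perp+p^\perp D'p,\qquad\tilde D''=pD''p+p^\perp D''p^\perp+p^\perp Bp.
\end{equation}
In particular $U^\perp$ is a uniton for $\tilde\psi$, and adding it gives $-\psi$, which has the same loop of connections as $\psi$.

The first step is Valli's energy-reduction argument \cite{Valli, Valli2}, combined with our criterion.

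\begin{lemma}\label{lem:valli}
Every harmonic map $\psi:\Sigma\to U(n)$ can be made of finite type by adding finitely many unitons.
\end{lemma}

\begin{proof}
For a uniton $U$, the Chern--Weil formula and \eqref{eq:flat}, followed by \eqref{eq:tilde}, give
\[
\pi\deg U=\int_\Sigma\bigl(|pAp^\perp|^2-|p^\perp D'p|^2\bigr)dx\,dy=\int_\Sigma\bigl(|A|^2-|\tilde A|^2\bigr)dx\,dy.
\]
Suppose $(E,D'')$ is not semistable. Its maximal destabilising subbundle has positive degree and is preserved by every holomorphic endomorphism, so it is a uniton. Adding it lowers $\int|A|^2$ by at least $\pi$. After finitely many steps the bundle is semistable, and Remark~\ref{rem:unitary} applies.
\end{proof}

This bounds the number of unitons in terms of the energy. To bound it in terms of $n$ we use a formal version of Segal's Grassmannian model \cite{Segal}. Let $\M$ be the field of meromorphic functions on $\Sigma$, with derivation $f\mapsto f'=df/dz$. Consider formal Laurent series $w=\sum_{j\geq j_0}t^jw_j$ whose coefficients are sections of $E$ which are locally quotients of a smooth section by a non-zero holomorphic function. Let $\W(\psi)$ be the space of such series with $Qw=0$, and let $W(\psi)$ consist of those without negative powers of $t$.

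The operator $Q$ makes $E\otimes\C[t]/(t^m)$ a holomorphic bundle, and $W(\psi)$ is the inverse limit over $m$ of its spaces of meromorphic sections. Taking meromorphic sections is an exact functor on holomorphic bundles over $\Sigma$. Hence $W(\psi)$ is a free $\M[[t]]$-module of rank $n$, and $W(\psi)/tW(\psi)$ is the space of meromorphic sections of $(E,D'')$. Thus $W(\psi)$ is a \emph{lattice} in the $\M((t))$-vector space $\W(\psi)$, that is, the $\M[[t]]$-span of a basis. The operator $P$ preserves $W(\psi)$, acts as $A$ modulo $t$, and satisfies $P(fw)=fPw+tf'w$.

If $\tilde\psi$ is obtained by adding the uniton $U$, we identify $\W(\tilde\psi)$ with $\W(\psi)$ by $w\mapsto gw$. This identification respects $P$, and under it
\[
W(\tilde\psi)=\{w\in W(\psi):w_0\in U\}.
\]

\begin{lemma}\label{lem:lattice}
The lattices of the maps obtained from $\psi$ by adding $m$ unitons are exactly the $P$-invariant lattices $V$ with $t^mW(\psi)\subset V\subset W(\psi)$.
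\end{lemma}

\begin{proof}
Write $W=W(\psi)$. For $m=1$, such lattices correspond to the $A$-invariant $\M$-subspaces of $W/tW$. Every $\M$-subspace is the space of meromorphic sections of a unique holomorphic subbundle, so the invariant ones correspond to unitons. For general $m$, apply this to successive terms of the chain $V+t^jW$, $0\leq j\leq m$.
\end{proof}

The next lemma is the source of the bound $n-1$. When $\V_2=0$ it is a form of the saturation lemma of G\'erard and Levelt \cite{GL}.

\begin{lemma}\label{lem:saturation}
Let $R=\M[[s]]$, with the derivation acting on coefficients. Let $\V=\V_1\oplus\V_2$ be an $n$-dimensional vector space over $\M((s))$. Let $\nabla$ be an additive operator which preserves both summands and satisfies $\nabla(fv)=f'v+f\nabla v$. Suppose that
\begin{enumerate}[(i)]
\item $\nabla L_1\subset L_1$ for some lattice $L_1$ in $\V_1$;
\item $\nabla$ is bijective on $\V_2$, and $\nabla^{-1}L_2\subset L_2$ and $\nabla^{-n}L_2\subset sL_2$ for some lattice $L_2$ in $\V_2$.
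\end{enumerate}
Then for every $w=w_1+w_2\in\V_1\oplus\V_2$ and every $j\geq0$,
\[
\nabla^jw_1\in Rw+R\nabla w+\cdots+R\nabla^{n-1}w.
\]
\end{lemma}

\begin{proof}
Let $n_i=\dim\V_i$. By (i), the $\nabla$-invariant module $J=\sum_{j\geq0}R\nabla^jw_1$ is free of rank at most $n_1$. In $J/sJ$ the spans of $w_1,\ldots,\nabla^jw_1$ increase strictly with $j$ until they fill the space. By Nakayama's lemma,
\begin{equation}\label{eq:J}
J=\sum_{j=0}^{n_1-1}R\nabla^jv\qquad\text{for every }v\in w_1+sJ.
\end{equation}

For $m\in\Z$ put $X_m=\sum_{j\leq m}R\nabla^jw_2$, where $j$ may be negative. By (ii), $\nabla^jw_2\to0$ in the $s$-adic topology as $j\to-\infty$. So $X_m$ is free of rank at most $n_2$, and in particular is closed. The convergent expansion
\[
\nabla^{-1}(fv)=\sum_{i\geq0}(-1)^if^{(i)}\nabla^{-i-1}v\qquad(v\in\V_2)
\]
shows that $\nabla^{-1}X_m\subset X_{m-1}$. Let $X=X_{n_2}$, and for $m\leq n_2$ let $\bar X_m$ be the image of $X_m$ in $X/sX$. Suppose $\bar X_m=\bar X_{m-1}$, so that $\nabla^mw_2\in X_{m-1}+sX$. Applying $\nabla^{-1}$ repeatedly, we find $\bar X_m=\bar X_{m-i}$ for all $i\geq0$, and this is zero for large $i$. The chain $\bar X_{n_2}\supset\bar X_{n_2-1}\supset\cdots$ therefore decreases strictly until it reaches zero. Since $\dim X/sX\leq n_2$, we get $\bar X_0=0$.

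Thus $w_2\in sX$, and by Nakayama's lemma $X$ is generated by $\nabla w_2,\ldots,\nabla^{n_2}w_2$. So $w_2=\sum_{j=1}^{n_2}a_j\nabla^jw_2$ with all $a_j\in sR$. It follows that
\[
v=w-\sum_{j=1}^{n_2}a_j\nabla^jw=w_1-\sum_{j=1}^{n_2}a_j\nabla^jw_1
\]
lies in $w_1+sJ$. Substituting this $v$ in \eqref{eq:J} proves the lemma, because $n_1-1+n_2=n-1$.
\end{proof}

\begin{theorem}\label{thm:uniton}
Every harmonic map $\psi:\Sigma\to U(n)$ can be written as
\[
\psi=\psi_0\,(p_1-p_1^\perp)\cdots(p_m-p_m^\perp),\qquad m\leq n-1,
\]
where $\psi_0:\Sigma\to U(n)$ is harmonic of finite type and each factor adds a uniton. On every torus $\Sigma$ there are harmonic maps for which $m=n-1$ is necessary.
\end{theorem}

\begin{proof}
Write $W=W(\psi)$ and $\W=\W(\psi)$. Let $\psi_1$ be a map of finite type given by Lemma~\ref{lem:valli}, with lattice $L\subset\W$. Let $Y=hMh^{-1}$ be the formal Killing field of $\psi_1$ from Proposition~\ref{prop:normal}. It acts $\M((t))$-linearly on $\W$, commutes with $P$, and satisfies every polynomial relation over $\C((t))$ that $M$ does. Both $Y$ and $\delta=t^{-1}(P-Y)$ preserve $L$.

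\emph{A second Killing field.} Put $t=s^{n!}$. By the Newton--Puiseux theorem the eigenvalues of $M$ lie in $\C[[s]]$. Truncate each of them by discarding the terms divisible by $t$, and let $\mu_1,\ldots,\mu_l\in\C[s]$ be the distinct results. Let $e_i\in\C((s))[Y]$ be the spectral projection belonging to the eigenvalues with truncation $\mu_i$, and set
\[
Z=\sum_i\mu_ie_i.
\]
The Galois group of $\C((s))$ over $\C((t))$ permutes the pairs $(\mu_i,e_i)$. So $Z$ is a polynomial in $Y$ over $\C((t))$. It is therefore a Laurent series in $t$ of smooth endomorphisms which commutes with $P$ and $Q$. Put $\nabla=t^{-1}(P-Z)$, and let $V$ be the $\M[[t]]$-span of the elements $Z^a\nabla^bw$ with $a,b\geq0$ and $w\in W$. Then $V$ contains $W$ and is invariant under $Z$ and $\nabla$, hence under $P$.

\emph{The inclusion $t^{n-1}V\subset W$.} Extend scalars from $\M[[t]]$ to $R=\M[[s]]$, and denote the extension of $\W$ by $\V$. Fix $i$ and put
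\[
\nabla_i=t^{-1}(P-\mu_i)=\delta+N,\qquad N=t^{-1}(Y-\mu_i).
\]
The operators $\delta$, $N$ and $e_i$ commute. We check the hypotheses of Lemma~\ref{lem:saturation} for $\nabla_i$, with $\V_1=e_i\V$ and $\V_2=(1-e_i)\V$.

On $\V_1$ the eigenvalues of $N$ lie in $\C[[s]]$. So $L_1=\sum_{j\geq0}N^je_iRL$ is a lattice, and it is preserved by $\delta$ and $N$. This gives (i). On $\V_2$ the operator $N$ is invertible, and the eigenvalues of $N^{-1}$ lie in $s\C[[s]]$. So $L_2=\sum_{j\geq0}N^{-j}(1-e_i)RL$ is a lattice preserved by $\delta$ and $N^{-1}$, and $N^{-n}L_2\subset sL_2$. The series $\sum_{j\geq0}(-\delta)^jN^{-j-1}$ converges to an inverse of $\nabla_i$ on $\V_2$, and (ii) follows.

Now $t\nabla_i=P-\mu_i$ preserves $RW$. Lemma~\ref{lem:saturation} therefore gives $t^{n-1}\nabla_i^be_iw\in RW$ for all $w\in W$ and $b\geq0$. Hence
\[
t^{n-1}Z^a\nabla^bw=\sum_i\mu_i^a\,t^{n-1}\nabla_i^be_iw\in RW\cap\W=W,
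\]
as claimed.

\emph{The factorisation.} We have shown that $t^{n-1}W\subset t^{n-1}V\subset W$. By Lemma~\ref{lem:lattice}, $t^{n-1}V=W(\psi_0)$ for a map $\psi_0$ obtained from $\psi$ by adding $n-1$ unitons. Write $Z$ in the gauge of $\psi_0$. It preserves $W(\psi_0)$, and $P-Z$ maps $W(\psi_0)$ into $tW(\psi_0)$. Meromorphic sections span the generic fibre of $E$. So $Z$ has no negative powers of $t$, and its constant term is the endomorphism $A$ of $\psi_0$. By Remark~\ref{rem:unitary}, $\psi_0$ is of finite type. Reversing the $n-1$ steps, and changing the sign of $\psi_0$ if necessary, gives the factorisation.

\emph{Sharpness.} For a constant map we have $\W=\M((t))^n$ and $P=t\partial_z$. Let $f=(1,\wp,\ldots,\wp^{n-1})$, where $\wp$ is the Weierstrass function. The components of $f$ are linearly independent over $\C$, so $f,f',\ldots,f^{(n-1)}$ is a basis of $\M^n$. The lattice
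\[
W=\bigoplus_{j=0}^{n-1}\M[[t]]\,t^jf^{(j)}
\]
is $P$-invariant, so by Lemma~\ref{lem:lattice} it is the lattice of a harmonic map $\psi$. Suppose that $\psi$ is obtained by adding $m$ unitons to a map $\psi_0$ of finite type. Then $V=W(\psi_0)$ satisfies $t^mV\subset W\subset V$.

In the gauge of $\psi_0$, the subspace $\C((t))^n\subset\W$ consists of Laurent series of smooth sections killed by $P$ and $Q$. Since $\C((t))$ is complete, it has a basis of power series whose constant terms $v_1,\ldots,v_n$ are linearly independent over $\C$. These satisfy $D''v_j=0$ and $Av_j=0$, where $D$ and $A$ belong to $\psi_0$. A non-zero holomorphic section of a semistable bundle of degree zero has no zeros. So the $v_j$ form a frame, and $A=0$. This means that $PV\subset tV$, that is, $V$ is preserved by $\partial_z$. Since $f\in V$, we get $f^{(n-1)}\in V$ and hence $t^mf^{(n-1)}\in W$. Therefore $m\geq n-1$.
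\end{proof}

Through a unitary representation, Theorem~\ref{thm:uniton} describes the harmonic tori in any compact Lie group, and through the Cartan map those in any symmetric space of compact type. The map $\psi_0$ then need not take values in the original group. Our last result shows that on a finite cover it can be chosen to do so.

Let $G$ be compact, connected and semisimple. A loop $b:S^1\to G$ with $b(1)=1$ is \emph{algebraic} if $\Ad b$ is a Laurent polynomial. Call a $\C[[t]]$-lattice $L\subset\g^\C((t))$ a \emph{Lie lattice} if
\[
[L,L]\subset L\qquad\text{and}\qquad L=\{v:\langle v,L\rangle\subset\C[[t]]\}.
\]
We use the Grassmannian model of \cite[Theorem 8.6.2]{PrS}, restricted to algebraic loops. It says that $b\mapsto b\cdot\g^\C[[t]]$ is a bijection from algebraic loops in $\Ad G$ to Lie lattices. Continuous or smooth families of Lie lattices lying between two fixed lattices correspond to continuous or smooth families of loops.

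\begin{theorem}\label{thm:compact}
Let $G$ be a compact connected semisimple Lie group, and let $\psi:\Sigma\to G$ be harmonic with loop of connections $\nabla_\lambda$. On some finite covering torus of $\Sigma$ there is a smooth family $b$ of algebraic loops in $G$, of bounded degree, such that $\psi_0=\psi\,b(-1)$ is a harmonic map of finite type with loop of connections $b^{-1}\nabla_\lambda b$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:valli} and Proposition~\ref{prop:normal} to $\Ad\psi:\Sigma\to U(\g^\C)$. We obtain an invertible Laurent series $h$ of smooth maps $\Sigma\to\End\g^\C$ for which \eqref{eq:normal} holds, with $M$ and $C$ commuting power series independent of $z$.

We first make $h$ respect the Lie bracket. Replacing $\Lambda$ by $m\Lambda$ replaces $\Gamma$ by $\Gamma/m$. For suitable $m$, the group generated by $\Gamma$ and the eigenvalues of $C_0$ is then torsion free modulo $\Gamma$, so it has the form $\Gamma\oplus\Gamma'$. By Hensel's lemma, $\g^\C[[t]]$ is a direct sum of submodules invariant under $C$ and $M$, on each of which $C_0$ has a single eigenvalue. Multiplying $h$ by $\chi_\gamma$ on one summand adds $\gamma$ to $C$ and $-t\bar\gamma$ to $M$ there. So we may assume that all eigenvalues of $C_0$ lie in $\Gamma'$.

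Since $Q$ is a derivation of the bracket, the tensor $h^{-1}[h\,\cdot,h\,\cdot]$ is killed by $\partial_\bz+C$, with $C$ acting in the tensor representation. The eigenvalues of $C_0$ in that representation lie in $\Gamma'$. By Lemma~\ref{lem:fourier} the tensor is independent of $z$. Replace $h$ by $h\,h(z_0)^{-1}$ for some point $z_0$, and conjugate $M$ and $C$ accordingly. Now $h$ takes values in the automorphisms of $\g^\C((t))$ and $h(z_0)=1$. The matrices $M$ and $C$ are commuting derivations which preserve some lattice $V$.

For large $m$, the Lie lattices between $t^mV$ and $t^{-m}V$ form a projective variety containing $\g^\C[[t]]$. Let $X$ be the connected component of that point. The automorphisms $\exp(a_1M+a_2C)$, with $a_1,a_2\in\C$, preserve $X$. Their Zariski closure in $GL(t^{-m}V/t^mV)$ is connected and abelian, so by Borel's fixed point theorem it fixes some $L\in X$. This $L$ is preserved by $M$ and $C$. Define $b$ by
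\[
h(z)L=b(z)\cdot\g^\C[[t]].
\]
Since $L\in X$ and $h(z_0)=1$, the loops $b(z)$ are null-homotopic, and so lift uniquely to based loops in $G$.

The commuting operators $P$, $Q$ and $\delta=h\partial_zh^{-1}$ preserve sections of $hL$. Their conjugates by $b$ therefore contain no negative powers of $t$. The connection $b^{-1}\nabla_\lambda b$ is a Laurent polynomial in $\lambda$, is real for $|\lambda|=1$, and equals $d$ at $\lambda=1$. Hence it has the form
\[
d+\ad\bigl((\lambda-1)A_0\,dz+(\lambda^{-1}-1)\bar A_0\,d\bz\bigr).
\]
Setting $\lambda=-1$ identifies it as the loop of connections of $\psi_0$, which is therefore harmonic. Finally, $b^{-1}\delta b$ reduces modulo $t$ to a holomorphic connection on the bundle $[\g^\C]$ of $\psi_0$. By Theorem~\ref{thm:main}, $\psi_0$ is of finite type.
\end{proof}

\end{document}
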